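\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Fil}{\operatorname{Fil}}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem*{mcor}{Corollary}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}
\title{On the reduced horofunction boundary of nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bader and Finkelshtein conjectured that a nilpotent group with a word metric acts trivially on its reduced horofunction boundary, and proved it for the Heisenberg group. Bodart and Tashiro gave a counterexample of class three. We prove the conjecture for all groups of class two and all generating sets. We also decide it for every two-generated nilpotent group, find groups of every class which satisfy it, and show that in class three the answer may depend on the generators. The main tool is a rearrangement inequality for words.
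\end{abstract}

\maketitle

\section{Introduction}

A horofunction on a finitely generated group is a limit of normalized distance functions from points which escape to infinity in a Cayley graph. The horofunctions form the horoboundary of Gromov \cite{G}. Identifying two of them whenever their difference is bounded, one obtains the {\bf reduced horoboundary}, on which the group acts by translations.

Bader and Finkelshtein \cite{BF} showed that this action is trivial for abelian groups and for the Heisenberg group $H_3(\bbZ)$, whatever the generators, and conjectured the same for all nilpotent groups. Bodart and Tashiro \cite{BT} disproved the conjecture for the Cartan group, that is, the free nilpotent group of rank two and class three, with its standard generators. Our main result is that there is no counterexample of smaller class. We write $\gamma_3(N)=[N,[N,N]]$. All generating sets are finite and symmetric.

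\begin{mthm}\label{thmA}
A finitely generated nilpotent group of class at most two acts trivially on its reduced horoboundary, for every generating set. More generally, if $N$ has finite index in a finitely generated group $G$ and $\gamma_3(N)$ is finite, then $N$ acts trivially on the reduced horoboundary of $G$, for every generating set of $G$.
\end{mthm}

Thus a group which is virtually of class two acts through a finite quotient. The infinite dihedral group shows that this quotient need not be trivial. In the opposite direction we find an obstruction which no choice of generators removes.

\begin{mthm}\label{thmB}
Let $G$ be a finitely generated group having a nilpotent quotient $\bar G$ with first Betti number two and with $\gamma_3(\bar G)$ infinite. Then for every generating set, $G$ has an infinite orbit in its reduced horoboundary.
\end{mthm}

This applies to the discrete Engel group and to all free nilpotent groups of class at least three. A nilpotent group with first Betti number at most one has finite commutator subgroup, so the two theorems combine to the following.

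\begin{mcor}
Let $G$ be a finitely generated nilpotent group with first Betti number at most two, endowed with any generating set. The action of $G$ on its reduced horoboundary is trivial if and only if $\gamma_3(G)$ is finite.
\end{mcor}

The last two theorems show that the restriction on the Betti number cannot be dropped.

\begin{mthm}\label{thmC}
For every $c\geq 2$ there is a finitely generated torsion-free nilpotent group of class $c$ which acts trivially on its reduced horoboundary for every generating set.
\end{mthm}

\begin{mthm}\label{thmD}
There is a torsion-free nilpotent group of class three and first Betti number three whose action on the reduced horoboundary is trivial for one generating set and non-trivial for another.
\end{mthm}

We do not obtain a classification of all nilpotent groups with trivial action.

To our knowledge, the groups treated in \cite{BF} were the only infinite nilpotent groups for which the conjecture had been proved. Fisher and Nicolussi Golo \cite{FN} proved its analogue for polygonal sub-Finsler metrics on the real Heisenberg group. For the unreduced boundary, Walsh \cite{W} found finite orbits for all nilpotent groups, and the orbits of Busemann points of the higher Heisenberg groups are classified in \cite{BT}.

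The proof in \cite{BF} goes through a property called EH, which fails already for $H_3(\bbZ)\times\bbZ$. We use instead an inequality describing which commutators a given word can absorb at bounded cost. It is a discrete form of a rearrangement argument of Stoll \cite{S}. The new point is that, because the generators span only finitely many subspaces, geodesics heading to a fixed horofunction always absorb the commutators we need (Lemma~\ref{subspaces}). Theorem~\ref{thmB} rests on the positivity of a second moment, which was exploited for particular generators in \cite{Bo} and \cite{BT}.

Section~\ref{sec2} fixes notation and introduces the groups of Theorems~\ref{thmC} and~\ref{thmD}. The rearrangement inequality is proved in Section~\ref{sec3}. Sections~\ref{sec4}--\ref{sec7} contain the proofs of the four theorems, in order.

\section{Reduced Horoboundaries and Some Nilpotent Groups}\label{sec2}

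Let $S$ be a generating set of $G$, with word norm $|\cdot|$ and metric $d(g,h)=|g^{-1}h|$. The length of a word $w$ is $l(w)$ and its value is $\bar w$. We omit the bar when no confusion can arise. We put $[g,h]=ghg^{-1}h^{-1}$ and $G'=[G,G]$. Euclidean norms are denoted by $\|\cdot\|$.

A {\bf horofunction} is a pointwise limit
\[ \phi(x)=\lim_{n\to\infty}\big(|x^{-1}g_n|-|g_n|\big),\qquad |g_n|\to\infty. \]
It is $1$-Lipschitz. The reduced horoboundary $\partial^r(G,S)$ is the set of classes $[\phi]$ modulo bounded functions. An element $g$ fixes $[\phi]$ if and only if
\begin{equation}\label{eq:fix}
\sup_{x\in G}|\phi(g^{-1}x)-\phi(x)|<\infty.
\end{equation}

\begin{defn}[\cite{BF}]
The set $S$ has {\bf property EH} if there is a constant $D$ such that, for each $z\in G'$, the inequality $|zy|\leq|y|+D$ holds for all but finitely many $y\in G$.
\end{defn}

The definition in \cite{BF} bounds $\big||zy|-|y|\big|$. This is equivalent, as one sees by applying ours to $z^{-1}$ and $zy$.

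\begin{prop}[{\cite[Proposition 2.2]{BF}}]\label{EH}
If $S$ has property EH, then $G$ acts trivially on $\partial^r(G,S)$.
\end{prop}

\begin{example}
Generate $G=H_3(\bbZ)\times\langle t\rangle$, where $t$ has infinite order, by generators of the first factor and $t^{\pm1}$. Then $|zt^n|=|z|+|t^n|$ for $z\in G'$, so EH fails. Moreover, if $g,h\in H_3(\bbZ)$ and $\phi$ is the limit along $ht^n$, then $\phi(g^{-1}h)-\phi(h)=|h^{-1}gh|$. So in Theorem~\ref{thmA} the bound in \eqref{eq:fix} has to depend on $\phi$.
\end{example}

Our examples are semidirect products $M\rtimes\Lambda$ of abelian groups, with
\[ (m,x)(m',x')=(m+T_xm',\,x+x'). \]
For a subring $\Lambda\subset\bbC$ and $c\geq2$, the {\bf filiform group} $\Fil_c(\Lambda)$ is given by $M=\Lambda^c$, with basis $e_0,\dots,e_{c-1}$, and
\[ (T_xm)_j=\sum_{k\leq j}\binom jk x^{j-k}m_k. \]
Equivalently $T_x=\exp(xX)$, where $(Xm)_j=jm_{j-1}$. This group is torsion-free and nilpotent of class $c$. The groups $\Fil_2(\bbZ)$ and $\Fil_3(\bbZ)$ are lattices in the Heisenberg and Engel groups. The group of Theorem~\ref{thmC} is $\Fil_c(\bbZ[i])$.

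The group $\Gamma$ of Theorem~\ref{thmD} has $\Lambda=\bbZ^2$, acting on $\bbZ\times\bbZ^2\times\bbZ$ by
\[ T_x(m_0,m_1,m_2)=\big(m_0,\ m_1+m_0x,\ m_2+2\langle x,m_1\rangle+m_0\|x\|^2\big). \]
Here $e_0=(1,0,0)$, and $M$ is the lattice generated by the vectors $T_xe_0=(1,x,\|x\|^2)$. The group $\Gamma$ is torsion-free of class three, with first Betti number three. Its Lie algebra is one of the Engel-type algebras of Le Donne and Moisala \cite{LM}.

In any of these groups, a word with letters $(\mu_t,\xi_t)$, $1\leq t\leq n$, has {\bf positions} $x_t=\xi_1+\dots+\xi_t$, $0\leq t\leq n$. Its value is
\begin{equation}\label{eq:value}
(m,x_n),\qquad m=\sum_{t=1}^nT_{x_{t-1}}\mu_t.
\end{equation}
Inserting $(\mu,0)$ after the first $t$ letters multiplies the value on the left by $(T_{x_t}\mu,0)$.

\begin{lemma}\label{confined}
Let $G$ be $\Fil_c(\bbZ[i])$ or $\Gamma$, with any generating set. For every $R$ there is $\varepsilon>0$ such that the value $(m,x)$ of a geodesic word of large enough length $n$, all of whose positions have norm at most $R$, satisfies $|m_0|\geq\varepsilon n$ and $\|m\|\leq n/\varepsilon$.
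\end{lemma}

\begin{proof}
By \eqref{eq:value}, $\|m\|=O(n)$. Write $(m,x)=(m_0e_0,0)(m',0)(0,x)$. The vectors of $M$ with vanishing zeroth coordinate form a lattice, which contains $G'$ with finite index. It is standard that $|z^k|=o(k)$ for every $z$ in the commutator subgroup of a finitely generated nilpotent group. Expanding $m'$ in a basis of that lattice, we get $|(m',0)|=o(n)$. Hence $n\leq O(|m_0|)+o(n)$.
\end{proof}

\section{A Rearrangement Inequality for Words}\label{sec3}

In this section $H$ is a torsion-free nilpotent group of class at most two, generated by a finite alphabet $\Sigma$. Different letters may have the same value. We are given weights $\lambda_\sigma\geq0$, a constant $C_0$ and a function $\nu:H\to[0,\infty)$ such that
\begin{equation}\label{eq:nu}
\nu(gh)\leq\nu(g)+\nu(h),\qquad \nu(\sigma^k)\leq k\lambda_\sigma+C_0\quad(\sigma\in\Sigma,\ k\geq0).
\end{equation}
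A word norm, with all weights equal to $1$, is an example.

Let $V=(H/H')\otimes\bbR$ and let $\pi:H\to V$ be the natural map. The central subgroup $H'$ is a lattice in $Z=H'\otimes\bbR$. There is a bilinear map $\omega:V\times V\to Z$ with $\omega(\pi(g),\pi(h))=[g,h]$. For a word $w$ over $\Sigma$, let $k_\sigma(w)$ be the number of occurrences of $\sigma$, and let $\lambda(w)=\sum_\sigma k_\sigma(w)\lambda_\sigma$. We set
\begin{align*}
P(w)&=\Big\{\sum_{\sigma\in\Sigma}t_\sigma\pi(\sigma)\ \Big|\ |t_\sigma|\leq k_\sigma(w)+1\Big\}\subset V,\\
Q(w)&=\Big\{\sum_{\tau\in\Sigma}\omega(p_\tau,\pi(\tau))\ \Big|\ p_\tau\in P(w)\Big\}\subset Z.
\end{align*}
Both sets are convex and symmetric, and do not change when the letters of $w$ are permuted.

\begin{prop}\label{absorb}
For every $A\geq0$ there is $C$ such that for every word $w$ over $\Sigma$,
\[ z\in H'\cap A\,Q(w)\quad\Rightarrow\quad\nu(z\bar w)\leq\lambda(w)+C. \]
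\end{prop}

A {\bf run} of a letter $\sigma$ is a maximal subword of the form $\sigma^k$, $k\geq1$. We first collect the letters into boundedly many runs, as Stoll \cite[Lemma 3.3]{S} does for words with real exponents. We then produce commutators by conjugating parts of these runs, a device which also appears in \cite{BF} and \cite{BT}.

\begin{lemma}\label{gather}
Let $d=\dim V$. The letters of any word $w$ can be permuted to form a word $w'$ in which each letter has at most $d+1$ runs, and such that $\bar w(\bar w')^{-1}\in H'\cap(d+1)Q(w)$.
\end{lemma}

\begin{proof}[Proof of the lemma]
Fix a letter $\tau$ occurring $k\geq1$ times, and write $w=u_1\tau\cdots u_k\tau u_{k+1}$, where the $u_i$ may be empty. Put $p_i=\pi(u_1\cdots u_i)\in P(w)$. For non-negative integers $b_1,\dots,b_k$ with sum $k$, let $w_b=u_1\tau^{b_1}\cdots u_k\tau^{b_k}u_{k+1}$. Moving every $\tau$ to the left gives
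\[ \bar w_b=\omega\Big(\sum_i b_ip_i,\pi(\tau)\Big)\cdot\tau^ku_1\cdots u_{k+1}. \]
By Carath\'eodory's theorem there are reals $\beta_i\geq0$, at most $d+1$ of them non-zero, with $\sum\beta_i=k$ and $\sum\beta_ip_i=\sum p_i$. Choose $b_i\in\{\lfloor\beta_i\rfloor,\lceil\beta_i\rceil\}$ with sum $k$. Then $\tau$ has at most $d+1$ runs in $w_b$, and
\[ \bar w\,\bar w_b^{-1}=\omega(p,\pi(\tau)),\qquad p=\sum_i(\beta_i-b_i)p_i\in(d+1)P(w). \]
No run of another letter has been cut, so the number of its runs has not grown. Performing this operation once for each letter proves the lemma.
\end{proof}

\begin{proof}[Proof of the proposition]
All bounds and finite sets below are independent of $w$ and $z$. Let $w'$ be as in the lemma, $k_\sigma=k_\sigma(w)$ and $A'=A+d+1$. Then $z\bar w=z'\bar w'$, where $z'\in H'$ can be written in $Z$ as
\[ z'=\sum_{\sigma,\tau}t_{\sigma\tau}[\sigma,\tau],\qquad|t_{\sigma\tau}|\leq A'(k_\sigma+1). \]
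Choose integers $j_{\sigma\tau}$ with $|j_{\sigma\tau}|\leq A'k_\sigma$ and $|t_{\sigma\tau}-j_{\sigma\tau}|\leq A'+1$. Then $z'=z_0\prod[\sigma,\tau]^{j_{\sigma\tau}}$, where $z_0$ lies in a bounded, hence finite, subset of the lattice $H'$.

Suppose $j_{\sigma\tau}\neq0$. Then $k_\sigma\geq1$, and $w'$ has a prefix $p\sigma^L$ with $L\geq k_\sigma/(d+1)$. Write $j_{\sigma\tau}=qL+r$ with $0\leq r<L$. We have $|q|\leq A'(d+1)+1$ and, by bilinearity,
\[ [\sigma,\tau]^{j_{\sigma\tau}}=[p,\tau^{-q-1}]\,[p\sigma^r,\tau]\,[p\sigma^L,\tau^q]. \]
Therefore $z'=z_0\prod_{i=1}^m[p_i,g_i]$, where $m\leq3|\Sigma|^2$, the $g_i$ belong to a finite set, and the $p_i$ are prefixes of $w'$, which we list by increasing length.

Insert each $g_i$ into $w'$ after the prefix $p_i$. The resulting product is
\[ y=\Big(\prod_{i=1}^m p_ig_ip_i^{-1}\Big)\bar w'=g_1\cdots g_m\,z_0^{-1}\,z\bar w. \]
It consists of the $g_i$ and of at most $(d+1)|\Sigma|+m$ powers of letters, of total weight $\lambda(w)$. By \eqref{eq:nu}, $\nu(y)\leq\lambda(w)+O(1)$. Since $g_1\cdots g_mz_0^{-1}$ lies in a finite set, the proposition follows.
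\end{proof}

\section{Groups of Class Two - Proof of Theorem A}\label{sec4}

We keep the notation of Section~\ref{sec3}. What matters in the next lemma is that $A$ does not depend on $x$.

\begin{lemma}\label{subspaces}
Every sequence in $H$ has a subsequence $(v_n)$ for which there is a constant $A$ with the following property. If $x\in H$ and $w_n$ are words with $\bar w_n=xv_n$, then $\pi(x)\in A\,P(w_n)$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Since $\pi(\Sigma)$ spans $V$, there is a Euclidean norm on $V$ whose unit ball lies in every $P(w)$. For $J\subset\Sigma$ let $V_J$ be the span of $\pi(J)$. There are finitely many sets $J$, so we can choose the subsequence such that each of the sequences $\dist(\pi(v_n),V_J)$ is bounded or tends to infinity. Let $\rho$ be a common bound for the bounded ones.

Now let $x$ and $w_n$ be given. Restrict $n$ to an infinite set along which $k_\sigma(w_n)\to\infty$ for $\sigma$ in some set $J$, while $k_\sigma(w_n)=k_\sigma$ is constant for $\sigma\notin J$. Along this set the coset
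\[ \pi(v_n)+V_J=\sum_{\sigma\notin J}k_\sigma\pi(\sigma)-\pi(x)+V_J \]
is constant. Hence $\dist(\pi(v_n),V_J)$ does not tend to infinity, and so this coset contains a vector $e$ with $\|e\|\leq\rho$. Thus
\[ \pi(x)=\sum_{\sigma\notin J}k_\sigma\pi(\sigma)+\sum_{\sigma\in J}c_\sigma\pi(\sigma)-e \]
for some reals $c_\sigma$ independent of $n$. For large $n$ in our set, $|c_\sigma|\leq k_\sigma(w_n)$ for all $\sigma\in J$, and then $\pi(x)\in(1+\rho)P(w_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $S$ generate $G$, and let $\iota=[G:N]$. The preimage $T$ of the torsion subgroup of $N/\gamma_3(N)$ is a finite normal subgroup of $N$, and $H=N/T$ is torsion-free of class at most two. We denote an element of $N$ and its image in $H$ by the same symbol. The function $\nu(x)=\min_{t\in T}|xt|$ is subadditive on $H$, and $|x|-\nu(x)$ is bounded on $N$.

For $\Sigma$ we take the alphabet produced by loop erasure, as in \cite[Section 2.1]{Bo}. A letter is a pair $(p,u)$ of words over $S$ with $l(p)+l(u)\leq\iota$ and $pup^{-1}\in N$. Its value is $pup^{-1}$ and its weight is $l(u)$. Then \eqref{eq:nu} holds with $C_0=2\iota$.

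Every word $W$ over $S$ with value in $N$ has the same value as a word over $\Sigma$ of weight $l(W)$. This is clear if $l(W)\leq\iota$. Otherwise two distinct prefixes $p$ and $pu$ of length at most $\iota$ lie in the same right coset of $N$. Then $W=puW'$ has the value of $(pup^{-1})(pW')$, and we apply induction to $pW'$. In particular, each $y\in N$ is represented by a word over $\Sigma$ of weight $|y|$.

Fix a horofunction $\phi$. After passing to a subsequence, $\phi$ is the limit along $v_nh$, where $h\in G$ is fixed, $v_n\in N$, and $(v_n)$ satisfies the conclusion of Lemma~\ref{subspaces} with a constant $A$. Fix $g\in N$, write $\pi(g)=\sum_\tau b_\tau\pi(\tau)$ and put $b=\max|b_\tau|$. Let $C$ be the constant which Proposition~\ref{absorb} assigns to $Ab$.

Let $x\in N$, and represent $xv_n$ by a word $w_n$ of weight $|xv_n|$. For infinitely many $n$ we have $\pi(x)\in A\,P(w_n)$, and hence
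\[ [x,g]=\sum_\tau\omega\big(b_\tau\pi(x),\pi(\tau)\big)\in Ab\,Q(w_n). \]
In $H$ we have $xgv_n=g\,[x,g]\,xv_n$. So for these $n$,
\[ \nu(xgv_n)\leq\nu(g)+|xv_n|+C. \]
It follows that
\[ \phi(g^{-1}x^{-1})-\phi(x^{-1})=\lim_n\big(|xgv_nh|-|xv_nh|\big)\leq C', \]
with $C'$ independent of $x$. Thus $y\mapsto\phi(g^{-1}y)-\phi(y)$ is bounded above on $N$. It is $2$-Lipschitz, so it is bounded above on $G$. The same statement for $g^{-1}$, evaluated at $g^{-1}y$, gives the lower bound. This proves \eqref{eq:fix}.
\end{proof}

\section{Engel Quotients - Proof of Theorem B}\label{sec5}

Let $G$ be as in Theorem~\ref{thmB}, with a generating set $S$. The rational Malcev Lie algebra $\mathfrak n$ of $\bar G$ is two-generated, and the third term $\mathfrak n^3$ of its lower central series is non-zero. Divide $\mathfrak n$ by a hyperplane of $\mathfrak n^3$ containing $\mathfrak n^4$. The quotient has dimension four and one-dimensional third term, so it has generators $X,Y$ with $[Y,[X,Y]]=0$. It is therefore the Lie algebra of $\Fil_3(\bbQ)$.

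The coordinates of the resulting homomorphism $G\to\Fil_3(\bbQ)$ are two linearly independent homomorphisms $x,y:G\to\bbR$ and two functions $a,b:G\to\bbR$ such that
\begin{equation}\label{eq:engel}
\begin{aligned}
a(gh)&=a(g)+a(h)+x(g)y(h),\\
b(gh)&=b(g)+b(h)+2x(g)a(h)+x(g)^2y(h).
\end{aligned}
\end{equation}
The group $x(G)\subset\bbQ$ is cyclic. Replacing $(x,a,b)$ by $(tx,ta,t^2b)$, we may assume $x(G)=\bbZ$. For $j\in\bbZ$ define
\[ \cost_j(g)=b(g)+2ja(g)+j^2y(g),\quad\text{so that}\quad\cost_j(gh)=\cost_j(g)+\cost_{j+x(g)}(h). \]
We regard a word $w$ with a starting point $j$ as a {\bf walk} on $\bbZ$, in which the letter $s$ is a step of size $x(s)$. Its cost $\cost_j(w)$ is the sum of the costs of its steps.

\begin{lemma}\label{normalize}
The functions $y,a,b$ can be chosen so that $y\leq1$ on $S$ and, with $F=\{s\in S\mid y(s)=1\}$, the following hold.
\begin{enumerate}
\item There is a non-empty word $u$ over $F$ with $x(u)=b(u)=0$.
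\item There is $C_0\geq0$ such that every walk with letters in $F$ has cost at least $-C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The convex hull of $(x,y)(S)$ is a polygon with $0$ in its interior. Let $\alpha y+\beta x=1$ be a supporting line at the point where the positive $y$-axis leaves it. Then $\alpha>0$. The substitution
\[ (y,a,b)\mapsto\big(\alpha y+\beta x,\ \alpha a+\beta x^2/2,\ \alpha b+\beta x^3/3\big) \]
preserves \eqref{eq:engel}. After it, $y\leq1$ on $S$ and $0\in\conv x(F)$. As $x(F)\subset\bbZ$, there are non-empty closed walks over $F$, and hence simple ones.

For $s\in F$ we have $\cost_j(s)\geq j^2/2-O(1)$. The steps of a simple closed walk start at distinct integers, so an upper bound on its mean cost per step bounds both its length and the points it visits. Hence among the simple closed walks over $F$ there is one of least mean cost $\kappa$, given by a word $u$ and a starting point $j_0$. The substitution
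\[ (a,b)\mapsto\big(a+j_0y,\ b+2j_0a+j_0^2y-\kappa y\big) \]
preserves \eqref{eq:engel} and replaces $\cost_j$ by $\cost_{j+j_0}-\kappa y$. Now (1) holds, and all simple closed walks over $F$ have non-negative cost. Any walk over $F$ decomposes into simple closed walks and one walk without repeated points. Only finitely many pairs $(j,s)\in\bbZ\times F$ have negative cost, so (2) follows.
\end{proof}

\begin{lemma}\label{lower}
For every $E$ there is $C_E$ such that every walk which ends at $0$ and has at most $E$ letters outside $F$ has cost at least $-C_E$.
\end{lemma}

\begin{proof}
Let $R$ be the largest distance from $0$ reached by the walk. There is $C_1>0$, independent of the walk, such that the steps outside $F$ have total cost at least $-C_1E(1+R^2)$. Put $K=\lceil16C_1E\rceil$.

The walk returns from distance $R$ to $0$ by bounded steps. So if $R$ exceeds some $R_0=R_0(E)\geq1$, it contains $K$ steps in $F$ which start at distance at least $R/2$ and cost at least $R^2/8$ each. These steps and the steps outside $F$ together have non-negative cost. The others form at most $K+E+1$ walks over $F$, so the total is at least $-(K+E+1)C_0$. If $R\leq R_0$, the total is at least $-(E+1)C_0-C_1E(1+R_0^2)$.
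\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $L=l(u)=y(u)$. Since $y\leq1$ on $S$, the word $uuu\cdots$ is a geodesic ray. It defines the horofunction $\phi(g)=\lim_r(|g^{-1}u^r|-rL)$, and $\phi(u^n)=-nL$.

Suppose that $g^{-1}$ fixes $[\phi]$, and put $k=x(g)$. There is $B$ such that $\phi(gu^n)\leq-nL+B$ for all $n\geq0$. So for each $n$ there are an integer $r\geq0$ and a word $w$ with
\[ gu^nw=u^r,\qquad l(w)\leq(r-n)L+B=y(w)+y(g)+B. \]
The difference $l(w)-y(w)$ is the sum of $1-y(s)$ over the letters of $w$. Hence $w$ has at most $E$ letters outside $F$, with $E$ independent of $n$. Started at $k$, it ends at $0$. By Lemma~\ref{lower},
\[ 0=\cost_0(u^r)=b(g)+n\cost_k(u)+\cost_k(w)\geq b(g)+n\big(2ka(u)+k^2L\big)-C_E. \]
Letting $n\to\infty$ gives $|k|\leq2|a(u)|/L$. Thus the homomorphism $x$ is bounded on the stabilizer of $[\phi]$, and so vanishes on it. The stabilizer therefore has infinite index.
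\end{proof}

\section{Complex Filiform Groups - Proof of Theorem C}\label{sec6}

In this section $\Lambda=\bbZ[i]$, $G=\Fil_c(\Lambda)$, and $S$ is any generating set. Theorem~\ref{thmC} follows from Proposition~\ref{EH} and the next statement.

\begin{prop}\label{complexEH}
The set $S$ has property EH.
\end{prop}

The obstruction of Section~\ref{sec5} is absent here, because the real part of a non-constant complex polynomial is unbounded in both directions. To use this we must cut words in prescribed proportions. We rely on a theorem of Stromquist and Woodall \cite{SW}: given $k$ non-atomic probability measures on an interval and $\theta\in[0,1]$, some union of at most $k$ intervals has measure $\theta$ for each of them.

\begin{lemma}\label{split}
For all $d,q$ there is $K$ with the following property. Given $v_1,\dots,v_n\in\bbR^d$ and a probability vector $(\theta_1,\dots,\theta_q)$, one can partition $\{1,\dots,n\}$ into sets $I_1,\dots,I_q$, each a union of at most $K$ intervals, such that
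\[ \sum_{t\in I_j}v_t=\theta_j\sum_{t=1}^nv_t+\sum_{t=1}^n\epsilon_{jt}v_t,\qquad\sum_{t=1}^n|\epsilon_{jt}|\leq K. \]
\end{lemma}

\begin{proof}
Let $v$ be the function on $[0,n]$ equal to $v_t$ on $(t-1,t)$. The positive and negative parts of its coordinates are densities of $2d$ measures. Apply the quoted theorem to the non-zero ones, normalized, to cut out the proportion $\theta_1$ of each. Glue the remaining intervals together and repeat. This partitions $[0,n]$, with at most $4dq$ cuts, into sets $A_j$ with $\int_{A_j}v=\theta_j\sum v_t$. Put $t$ in $I_j$ if $t-\frac12\in A_j$. Let $\epsilon_{jt}$ be $1_{I_j}(t)$ minus the length of $A_j\cap(t-1,t)$. It has absolute value at most $1$, and vanishes unless $(t-1,t)$ contains a cut.
\end{proof}

For $0\leq j\leq c$ let $E_j=\{0\}\cup\{\pm e_k,\pm ie_k\mid j\leq k<c\}$. For a word $w$ with positions $x_0,\dots,x_n$ put
\[ B_j(w)=\conv\{T_{x_t}e\mid0\leq t\leq n,\ e\in E_j\}\subset\bbC^c. \]

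\begin{lemma}\label{round}
For every $A\geq0$ there is $C$ such that for every word $w$ over $S$,
\[ m\in\Lambda^c\cap A\,B_0(w)\quad\Rightarrow\quad|(m,0)\bar w|\leq l(w)+C. \]
\end{lemma}

\begin{proof}
Call the vectors $T_{x_t}e$, $e\in E_0$, elementary. We claim that for $j<c$ every element of $A\,B_j(w)$ is the sum of a bounded vector, boundedly many elementary vectors, and an element of $A'B_{j+1}(w)$. Here $A'$ and the bounds depend only on $A$ and $S$.

By Carath\'eodory's theorem it suffices to treat $\theta T_{x_t}e$ with $\theta\in[0,1]$ and $e\in E_j$. We have $T_{x_t}e=e+\sum_{r\leq t}v_r$, where
\[ v_r=T_{x_r}e-T_{x_{r-1}}e=T_{x_{r-1}}(T_{\xi_r}-1)e\in C_1B_{j+1}(w) \]
and $C_1$ depends only on $S$. By Lemma~\ref{split}, applied with $(\theta,1-\theta)$, there is a union $I$ of at most $K$ intervals with
\[ \theta T_{x_t}e\in\theta e+\sum_{r\in I}v_r+KC_1B_{j+1}(w). \]
The sum over $I$ telescopes to at most $2K$ elementary vectors. This proves the claim.

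Apply the claim for $j=0,\dots,c-1$. Since $B_c(w)=\{0\}$, we find that $m$ is the sum of boundedly many elementary vectors and a bounded vector $m'$, which necessarily lies in $\Lambda^c$. Insert $(m',0)$ at the start of $w$, and insert $(e,0)$ after the first $t$ letters for each summand $T_{x_t}e$. The result represents $(m,0)\bar w$.
\end{proof}

\begin{lemma}\label{moments}
There is a finite set $U\subset\Lambda$ such that $\conv\{T_u\mid u\in U\}$ contains $1+\sum_{j=1}^{c-1}\alpha_jX^j$ for all sufficiently small $\alpha_j\in\bbC$.
\end{lemma}

\begin{proof}
It suffices to show that the points $(u^j/j!)_{1\leq j<c}$, $u\in\Lambda$, have convex hull $\bbC^{c-1}$. If not, they lie in a real half-space, so $\operatorname{Re}p$ is bounded above on $\Lambda$ for some non-constant complex polynomial $p$. The arguments of Gaussian integers are dense, so the leading term of $p$ has positive real part at some $u\in\Lambda$. Then $\operatorname{Re}p(ku)\to\infty$, a contradiction.
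\end{proof}

\begin{proof}[Proof of Proposition~\ref{complexEH}]
Fix $z\in G'$. Then $z=(\zeta,0)$ with $\zeta_0=0$, so $\zeta=X\eta$ for some $\eta\in\bbC^c$. Let $w$ be a geodesic word of length $n$ with value $y=(m,x_n)$, and let $\rho=\max_t|x_t|$.

Suppose first that $\rho$ is large. For $0\leq j<c$ let $p_j$ be the first position of $w$ with modulus at least $j\rho/c$. The steps are bounded, so for large $\rho$ these points are at least $\rho/2c$ apart. They have modulus at most $\rho$, so their Lagrange interpolation polynomials $L_j$ satisfy $L_j'(0)=O(1/\rho)$. As $T_x$ is a polynomial in $x$ of degree $c-1$ with derivative $X$ at $0$,
\[ \zeta=X\eta=\sum_jT_{p_j}\big(L_j'(0)\eta\big). \]
Hence there is $R=R(z)$ such that $\zeta\in B_0(w)$ whenever $\rho>R$. In that case Lemma~\ref{round} with $A=1$ gives $|zy|\leq|y|+C$, with $C$ independent of $z$.

Suppose now that $\rho\leq R$ and $n$ is large in terms of $z$. By Lemma~\ref{confined}, $m/m_0$ is bounded and $|m_0|\geq\varepsilon n$. The vectors $X^jm/m_0$, $1\leq j<c$, form a triangular basis of $X\bbC^c$, with bounded entries and diagonal entries $j!$. So $\zeta=\sum_{j\geq1}\alpha_jX^jm$ with $\alpha_j=O(1/n)$. By Lemma~\ref{moments} there is a probability vector $(\theta_u)_{u\in U}$ with
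\[ \sum_u\theta_uT_um=m+\zeta. \]
Apply Lemma~\ref{split} to the summands $v_t=T_{x_{t-1}}\mu_t$ of \eqref{eq:value}, obtaining sets $I_u$. For each interval of $I_u$, put fixed words for $(0,u)$ and $(0,-u)$ before and after the corresponding subword of $w$. The new word $w'$ has length at most $n+C'$, where $C'$ depends only on $S$ and $U$. Its value is
\[ \Big(\sum_uT_u\sum_{t\in I_u}v_t,\ x_n\Big)=(m+\zeta+\delta,\ x_n),\qquad\delta=\sum_{u,t}\epsilon_{ut}T_uv_t\in\Lambda^c. \]
If $t\in I_{u'}$, then $x_{t-1}+u'$ is a position of $w'$, and $T_uv_t=T_{x_{t-1}+u'}(T_{u-u'}\mu_t)$. Therefore $\delta\in A\,B_0(w')$ for some $A$ depending only on $S$ and $U$. Since $zy=(-\delta,0)\bar w'$, Lemma~\ref{round} gives $|zy|\leq|y|+C''$, with $C''$ independent of $z$.
\end{proof}

\section{Changing the Generators - Proof of Theorem D}\label{sec7}

Let $\Gamma=M\rtimes\bbZ^2$ be as in Section~\ref{sec2}, and let $f_1,f_2$ be the standard basis of $\bbZ^2$. Put
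\[ F=\Big\{\big((1-4\langle\xi,f_1\rangle)e_0,\ \xi\big)\ \Big|\ \xi\in\{0,\pm f_1,\pm f_2\}\Big\}. \]
Our two generating sets are
\[ S_1=\{(\pm e_0,0),(0,\pm f_1),(0,\pm f_2)\}\quad\text{and}\quad S_2=F\cup F^{-1}. \]
By Proposition~\ref{EH}, it is enough to prove the following.

\begin{prop}\label{twosets}
The action of $\Gamma$ on $\partial^r(\Gamma,S_1)$ is non-trivial, while $S_2$ has property EH.
\end{prop}

We need two lemmas about $S_2$. Let $M^+$ be the monoid of those $m\in M$ for which $(m,0)$ is a product of elements of $F$.

\begin{lemma}\label{cone}
For every $B$, all $m\in M$ with $\|m\|\leq Bm_0$ and $m_0$ large enough belong to $M^+$.
\end{lemma}

\begin{proof}
By \eqref{eq:value}, $M^+$ consists of the sums $\sum_t(1-4\langle\xi_t,f_1\rangle)T_{x_{t-1}}e_0$ over closed lattice walks based at $0$, where pauses $\xi_t=0$ are allowed. A pause at $x$ adds $T_xe_0$, so $M^+$ generates the group $M$.

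Let $\psi$ be a linear functional which is non-negative on $M^+$, and write $\psi(T_xe_0)=\alpha+\langle\beta,x\rangle+\gamma\|x\|^2$. Long pauses show that this polynomial is non-negative on $\bbZ^2$, so $\gamma\geq0$. On the walk which goes $k$ steps up, right, down and left, in this order, $\psi$ takes the value
\[ \gamma\Big(\frac13-3\cdot\frac43+\frac43+5\cdot\frac13\Big)k^3+O(k^2)=-\frac23\gamma k^3+O(k^2). \]
Hence $\gamma=0$, and then $\beta=0$ and $\alpha\geq0$. By duality, the convex cone spanned by $M^+$ contains the open half-space $\{m_0>0\}$.

We can therefore choose finitely many elements of $M^+$ whose cone $\mathcal C$ contains all $m$ with $\|m\|\leq(B+1)m_0$. Taking integer parts of coefficients, we get $\mathcal C\cap M\subset M^++\Phi$ for a finite set $\Phi\subset M$. As $M=M^+-M^+$, there is $h\in M^+$ with $h+\Phi\subset M^+$. For $m$ as in the statement, $m-h\in\mathcal C\cap M$, and so $m\in M^+$.
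\end{proof}

Let $\Gamma_3$ be the central subgroup of elements $(\zeta,0)$ with $\zeta=(0,0,\zeta_2)\in M$.

\begin{lemma}\label{central}
There is $D$ such that for each $z\in\Gamma_3$ we have $|zy|_{S_2}\leq|y|_{S_2}+D$ for all but finitely many $y$.
\end{lemma}

\begin{proof}
Let $z=(\zeta,0)$, and let $w$ be a geodesic word of length $n$ with value $y=(m,x)$. Suppose that for some $j$ the $j$-th coordinate of a position of $w$ exceeds $|\zeta_2|$ in absolute value. The steps have length at most $1$, so there are a position $x_t$ and a sign such that $\pm4\langle x_t,f_j\rangle$ is within $4$ of $\zeta_2$. The vector $\mu=\pm(0,2f_j,0)=\pm(T_{f_j}-T_{-f_j})e_0$ lies in $M$. Inserting $(-\mu,0)$ at the start of $w$ and $(\mu,0)$ after $t$ letters adds $(0,0,\pm4\langle x_t,f_j\rangle)$ to $m$. A bounded central correction now gives $zy$, and the total cost is independent of $z$.

Otherwise all positions have norm at most $2|\zeta_2|$. For large $n$, Lemma~\ref{confined} gives $|m_0|\geq\varepsilon n$ and $\|m\|\leq n/\varepsilon$. Replacing $y,z$ by their inverses and decreasing $\varepsilon$ if necessary, we may assume $m_0>0$. For each of the finitely many possible $x$, fix a product $(\mu_x,x)$ of elements of $F$. By Lemma~\ref{cone}, both $m-\mu_x$ and $m+\zeta-\mu_x$ lie in $M^+$ for large $n$. So $y$ and $zy$ are products of elements of $F$. The homomorphism $\chi(m,x)=m_0+4\langle x,f_1\rangle$ equals $1$ on $F$ and $-1$ on $F^{-1}$, so such products are geodesic. Hence $|zy|_{S_2}=\chi(zy)=\chi(y)=|y|_{S_2}$.
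\end{proof}

\begin{proof}[Proof of Proposition~\ref{twosets}]
Consider $S_1$ first. The powers of $u=(e_0,0)$ form a geodesic ray, with a limit $\phi$. Let $g=(0,f_1)$, and suppose that $\phi(gu^n)\leq\phi(u^n)+B$ for some $B\geq0$ and all $n\geq0$. Then for each $n$ there are $r$ and a word $w$ with $gu^nw=u^r$ and $l(w)\leq r-n+B$. The coordinate $m_0$ shows that at most $B$ letters of $w$ differ from $u$. By \eqref{eq:value}, the coordinate $m_2$ of $gu^nw$ is at least $n-B(B+1)^2$, whereas that of $u^r$ is $0$. This is absurd for large $n$, so $g^{-1}$ does not fix $[\phi]$.

Now consider $S_2$. We apply Section~\ref{sec3} to $H=\Gamma/\Gamma_3\cong\bbZ^3\rtimes\bbZ^2$, with $\Sigma=S_2$ and the word norm. Here $V=\bbR\times\bbR^2$, $Z=\bbR^2$ and
\[ \omega\big((m_0,x),(m_0',x')\big)=m_0'x-m_0x'. \]
Every $s\in S_2$ has $m_0\neq0$, so $\omega(\pi(s),\cdot)$ is onto. Looking at the most frequent letter of a word $w$, we see that $Q(w)$ contains a ball about $0$ of radius proportional to $l(w)$.

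Fix $z\in\Gamma'$, and choose $n_1$ such that the image of $z$ lies in $Q(w)$ for all words of length $n_1$. Given $y$ with $|y|\geq n_1$, write $y=y_1y_2$ with $|y_1|=n_1$ and $|y_2|=|y|-n_1$. By Proposition~\ref{absorb} with $A=1$,
\[ zy_1=y_1'z',\qquad|y_1'|\leq n_1+C,\qquad z'\in\Gamma_3, \]
with $C$ independent of $z$. As $y$ varies, $z'$ stays in a finite set. So by Lemma~\ref{central}, for all but finitely many $y$,
\[ |zy|\leq|y_1'|+|z'y_2|\leq|y|+C+D. \qedhere \]
\end{proof}

\end{document}
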